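\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hm}{\mathcal{H}}
\newcommand{\Dg}{\mathcal{D}}
\newcommand{\cD}{\overline{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Monotone Sobolev extensions in metric discs without loss of energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a monotone parametrization of the boundary of an arbitrary metric disc has a $W^{1,2}$ extension, then it has a monotone extension which minimizes the Reshetnyak energy among all Sobolev extensions. For discs of finite Hausdorff 2-measure and $1<p\le 2$, we show that a monotone $W^{1,p}$ extension exists if and only if the intrinsic $p$-Douglas condition holds. This answers a question of Meier, Vikman and Wenger.
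\end{abstract}

\maketitle

\section{Introduction}

By the Rad\'o--Kneser--Choquet theorem, the harmonic extension of a homeomorphism from $S^1$ onto a convex Jordan curve is injective. For convex planar targets, asking that an extension be injective therefore costs no energy, and an injective extension of finite energy exists exactly when the boundary map satisfies the Douglas condition. In this note we prove versions of both statements for non-smooth targets. The role of homeomorphisms is played by monotone maps, that is, continuous maps with connected fibers.

\subsection{Main results}
A \emph{metric disc} is a metric space $(Z,d)$ homeomorphic to the closed unit disc $\cD$. A \emph{monotone parametrization} of its boundary circle is a monotone surjection $\gamma\colon S^1\to\partial Z$. Meier, Vikman and Wenger \cite[Theorem 1.1]{MVW} proved that $\gamma$ extends to a monotone map in $W^{1,2}(D,Z)$, provided that $\hm^2(Z)<\infty$, that $\partial Z$ is rectifiable, and that $\gamma\in W^{1,2}(S^1,\partial Z)$. They state this for closures of Jordan domains in metric surfaces, and they show by an example that a homeomorphic Sobolev extension need not exist.

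Our first theorem replaces all three hypotheses by the obviously necessary one. It also shows that monotonicity is free of charge. We write $E=E^2_+$ for the Reshetnyak energy, see Section~\ref{sec:sobolev}.

\begin{thm}\label{thm:main}
Let $Z$ be a metric disc and $\gamma$ a monotone parametrization of $\partial Z$ which is the trace of some map in $W^{1,2}(D,Z)$. Then $\gamma$ extends to a monotone map $u\colon\cD\to Z$ in $W^{1,2}(D,Z)$ such that
\[
E(u)\le E(v)\qquad\text{for every $v\in W^{1,2}(D,Z)$ with trace $\gamma$.}
\]
\end{thm}

The space $Z$ need not be geodesic or of finite Hausdorff 2-measure, and the competitors $v$ need not be continuous. In general there are also minimizers which are not monotone, see Example~\ref{ex:nonmonotone}.

We next determine which boundary maps occur. Let $\bar d(z,z')\in[0,\infty]$ be the infimum of the lengths of curves in $Z$ from $z$ to $z'$, and put
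\[
\Dg_p(\gamma)=\int_{S^1}\int_{S^1}\frac{\bar d(\gamma(x),\gamma(y))^p}{|x-y|^p}\,dx\,dy .
\]
Let $E_0(Z)\in[0,\infty]$ be the infimum of $E(u)$ over all monotone surjections $u\colon \cD\to Z$ in $W^{1,2}(D,Z)$. The uniformization theorem of Ntalampekos and Romney \cite{NR22} gives $E_0(Z)\le\frac4\pi\hm^2(Z)$.

\begin{thm}\label{thm:douglas}
Let $Z$ be a metric disc with $\hm^2(Z)<\infty$ or, more generally, with $E_0(Z)<\infty$. Let $\gamma$ be a monotone parametrization of $\partial Z$ and let $1<p\le2$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\gamma$ extends to a monotone map $u\colon\cD\to Z$ in $W^{1,p}(D,Z)$;
\item[(ii)] $\gamma$ is the trace of a map in $W^{1,p}(D,Z)$;
\item[(iii)] $\Dg_p(\gamma)<\infty$.
\end{enumerate}
For $p=2$ the extension in {\rm(i)} can be chosen with
\begin{equation}\label{eq:bound}
E(u)\le E_0(Z)+\tfrac34\Dg_2(\gamma)\le\tfrac4\pi\hm^2(Z)+\tfrac34\Dg_2(\gamma).
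\end{equation}
\end{thm}

The implication from (iii) to (i) for $p=2$ answers Question 1.3 of \cite{MVW}, and it does so without the rectifiability of $\partial Z$. It contains \cite[Theorem 1.1]{MVW}, because $\Dg_2(\gamma)<\infty$ for $\gamma\in W^{1,2}(S^1,\partial Z)$. The theorem fails for every $p>2$, and the factor $4/\pi$ cannot be lowered; see Section~\ref{sec:examples}. Since the necessity of (iii) holds in every metric disc, we obtain a complete criterion.

\begin{cor}\label{cor:criterion}
A monotone parametrization $\gamma$ of the boundary of a metric disc $Z$ has a monotone $W^{1,2}$ extension if and only if $E_0(Z)$ and $\Dg_2(\gamma)$ are both finite.
\end{cor}

For planar Jordan domains, Koski, Onninen and Xu \cite{KOX} showed that $\Dg_p(\gamma)<\infty$ characterizes the boundary homeomorphisms with a homeomorphic $W^{1,p}$ extension, $1<p<\infty$. The planar case $p=1$ is studied in \cite{KLZZ}. In geodesic metric discs, energy minimizers with \emph{free} boundary parametrization are continuous and monotone by Meier--Wenger \cite{MW} and Lytchak--Wenger \cite{LW20}. For smooth surfaces, Coron and H\'elein \cite{CH} proved that harmonic diffeomorphisms minimize the Dirichlet energy in their homotopy class. Related results on monotone maps between planar domains are due to Iwaniec and Onninen \cite{IO}.

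Our proof adapts the idea of \cite{CH}, which is to split the energy into an area term and a term governed by the Hopf differential. We combine it with the polygon differentials of Reich and Strebel \cite{RS}. We fix finitely many boundary values and minimize over quasiconformal reparametrizations of piecewise affine approximations of $Z$. In the limit the Hopf differentials produce an area density and finitely many $\bar d$-Lipschitz functions on $Z$. Together these calibrate a monotone map against all competitors. The case $p<2$ is then deduced from \eqref{eq:bound} by a dyadic construction in the spirit of the shortest curve extensions of \cite{HKO,KOX}.

\subsection{Open questions}
We do not address the question in \cite{MVW} about homeomorphic extensions. Moreover, our proof of Theorem~\ref{thm:main} relies on conformal invariance, and it leaves the following open.

\begin{quest}
Let $2<p\le\infty$. If a monotone parametrization of the boundary of a metric disc has a $W^{1,p}$ extension, does it have a monotone one?
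\end{quest}

Section~\ref{sec:prelim} collects background. The extremal problem is solved in Section~\ref{sec:extremal}, and the calibration is constructed in Section~\ref{sec:calibration}. Theorems~\ref{thm:main} and~\ref{thm:douglas} are proved in Sections~\ref{sec:main} and~\ref{sec:douglas}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions}
Throughout, $Z$ is a metric disc, $Y=[0,1]^2$, and $\ell^\infty_m$ is $\R^m$ with the maximum norm. Covectors are row vectors with Euclidean norm $|\cdot|$, and $\|M\|$ is the operator norm of a matrix $M$. Since $Z$ is compact, two points with $\bar d(z,z')<\infty$ are joined by a \emph{shortest curve}, of length $\bar d(z,z')$.

Monotone surjections between closed discs are exactly the uniform limits of homeomorphisms \cite{Youngs}. They restrict to monotone parametrizations of the boundary, and preimages of connected sets are connected \cite[Chapter VIII]{Whyburn}.

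For topological purposes we identify $Z$ with $\cD$ by a fixed homeomorphism. The metric $d$ and the Euclidean metric are then uniformly equivalent. Under this identification, a monotone surjection maps every closed Jordan domain into the convex hull of the image of its boundary, since homeomorphisms do. We call this the \emph{convex hull property}.

\subsection{Metric space valued Sobolev maps}\label{sec:sobolev}
We refer to \cite{HKST,LW17} for the following facts. Fix a dense sequence $(z_i)$ in $Z$, and put $\psi_i=d(z_i,\cdot)$ and $F_m=(\psi_1,\dots,\psi_m)\colon Z\to\ell^\infty_m$. Then $\|F_m(z)-F_m(z')\|$ increases uniformly to $d(z,z')$. A measurable map $v\colon D\to Z$ lies in $W^{1,p}(D,Z)$ if all $\psi_i\circ v$ lie in $W^{1,p}(D)$ and
\[
g_v:=\sup_i|\nabla(\psi_i\circ v)|\in L^p(D).
\]
Its Reshetnyak energy is $E(v)=\int g_v^2$. For maps $W$ into $\ell^\infty_m$ one has $g_W=\max_i|\nabla W^i|$. The energy is conformally invariant.

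On almost every segment or circle in a parallel, radial or concentric family, $v$ agrees almost everywhere with an absolutely continuous curve of speed at most $g_v$. The endpoint values on $S^1$ are given by the trace. Hence, if $f\colon Z\to\R$ is continuous and $1$-Lipschitz for $\bar d$, then $f\circ v\in W^{1,p}(D)$ and $|\nabla(f\circ v)|\le g_v$, and the trace of $f\circ v$ is $f$ composed with the trace of $v$.

\begin{lem}\label{lem:compact}
Let $u_k\colon\cD\to Z$ be monotone surjections, and let $W_k\colon\cD\to\ell^\infty_k$ be continuous with $\sup\|W_k-F_k\circ u_k\|\to0$.
\begin{enumerate}
\item[(i)] Suppose $\limsup_k E(W_k|_A)<\infty$ for every open $A\Subset D$. Then a subsequence of $(u_k)$ converges locally uniformly in $D$ to some $u\in W^{1,2}_{\rm loc}(D,Z)$, and along it $E(u|_A)\le\liminf E(W_k|_A)$.
\item[(ii)] Suppose that $E(W_k)$ is bounded and that $u_k$ converges at three points of $S^1$ to three distinct limits. Then a subsequence converges uniformly to a monotone surjection $u$ with $E(u)\le\liminf E(W_k)$.
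\end{enumerate}
\end{lem}

\begin{proof}
We prove (ii); the proof of (i) is the interior part of the same argument. Let $x\in\cD$ and let $\delta$ be small. By the Courant--Lebesgue lemma there is a disc $B=B(x,r)$, $\delta<r<\sqrt\delta$, with
\[
\diam u_k(\cD\cap\partial B)\le C|\log\delta|^{-1/2}+o(1)\qquad(k\to\infty).
\]
If $B$ meets $S^1$, then the arc $S^1\setminus B$ contains two of the three given points. So $u_k(S^1\cap B)$ is the small one of the two boundary arcs determined by $u_k(S^1\cap\partial B)$. By the convex hull property, $u_k(\cD\cap B)$ is small. Thus the $u_k$ are equicontinuous, and a subsequence converges uniformly to a monotone surjection $u$. For fixed $m$, the first $m$ coordinates of $W_k$ converge weakly in $W^{1,2}$ to $F_m\circ u$. Hence $E(F_m\circ u)\le\liminf E(W_k)$, and we let $m\to\infty$.
\end{proof}

If $\hm^2(Z)<\infty$, then \cite[Theorem 1.2]{NR22} provides a monotone surjection $h\colon\cD\to Z$ with $\operatorname{mod}\Gamma\le\frac4\pi\operatorname{mod}h(\Gamma)$ for all curve families $\Gamma$. By \cite[Section 7]{NR21}, such a map is Sobolev and $E(h)\le\frac4\pi\hm^2(Z)$. Therefore $E_0(Z)\le\frac4\pi\hm^2(Z)$.

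\begin{lem}\label{lem:reference}
If $E_0(Z)<\infty$, then there is a monotone surjection $u_0\colon Y\to Z$ with $E(u_0)=E_0(Z)$. Moreover, $g_{u_0}=0$ almost everywhere on the preimage of every rectifiable curve.
\end{lem}

\begin{proof}
Normalize a minimizing sequence by conformal or anticonformal automorphisms of $D$, and apply Lemma~\ref{lem:compact}(ii). The limit $u$ satisfies $E(u)\le E(u\circ\psi)$ for all biLipschitz self-maps $\psi$ of $D$. By \cite[Theorem 1.2]{LW17} it is $\sqrt2$-quasiconformal. In particular, at almost every point the covectors $d(\psi_i\circ u)$ either all vanish or span the plane. On the preimage of a rectifiable curve they span the plane almost nowhere, by the area formula. Now compose $u$ with a conformal map $Y\to\cD$.
\end{proof}

When we consider circles in $Y$, we extend $u_0$ and $g_{u_0}$ to $\R^2$ by repeated reflection. When $\gamma$ is given, we assume that $u_0|_{\partial Y}$ has the same orientation as $\gamma$.

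\subsection{Polygon differentials}\label{sec:polygon}
Let $a_1,\dots,a_n\in S^1$, $n\ge4$, be distinct points in positive cyclic order. They divide $S^1$ into closed \emph{sides} $I_j=[a_j,a_{j+1}]$. Identify $D$ conformally with the upper half-plane so that the last three points become $0,1,\infty$. Let $\mathcal Q$ be the real span of the integrable functions
\[
\frac1{z(z-1)(z-a_j)},\qquad j\le n-3 .
\]
For $\phi\in\mathcal Q$, the quadratic differential $\phi\,dz^2$ is real on the sides and has at most simple poles, located at the $a_j$. We use two classical facts.

(P1) Let $\nu\in L^\infty(D,\C)$, and let $w_t$ be the quasiconformal self-map with Beltrami coefficient $t\nu$ which fixes $0,1,\infty$. If $\re\int\nu\phi=0$ for all $\phi\in\mathcal Q$, then $w_t(a_j)=a_j+o(t)$ for $j\le n-3$. This is the first variation formula, see \cite[Chapter V]{Ahlfors}.

(P2) Let $0\ne\phi\in\mathcal Q$. All but finitely many horizontal trajectories of $\phi$ are crosscuts joining two disjoint sides. They form finitely many strips, which fill $D$ up to finitely many arcs and which $\int\sqrt\phi\,dz$ maps onto rectangles. If such a trajectory joins $I_j$ to $I_l$ and has $\phi$-length $L$, then $\int_c|\re\sqrt\phi\,dz|\ge L$ for every curve $c$ from $I_j$ to $I_l$. See \cite{RS} and \cite[\S 24]{Strebel}. After doubling, the last assertion says that a closed trajectory on the punctured sphere minimizes the transverse measure in its free homotopy class.

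\section{An extremal problem for quasiconformal maps}\label{sec:extremal}

Keep the points $a_j$ and the sides $I_j$. Let $b_1,\dots,b_n\in\partial Y$ be distinct points in positive cyclic order, with sides $J_j=[b_j,b_{j+1}]$.

\begin{prop}\label{prop:extremal}
Let $U\colon Y\to\ell^\infty_m$ be piecewise affine and $\eps>0$. There exist a quasiconformal homeomorphism $h\colon\cD\to Y$ with $h(a_j)=b_j$, continuous functions $f_1,\dots,f_n\in W^{1,2}(Y)$, and functions $\omega,\rho\ge0$ on $Y$ with $\int\rho^2\le2\eps$, such that the following hold.
\begin{enumerate}
\item[(a)] At almost every point of $Y$, for all $j$ and all $2\times2$ matrices $M$,
\[
|df_j\,M|^2+\omega\,|\det M|\le\max_i|dU^i\,M|^2+\rho^2\|M\|^2 .
\]
\item[(b)] $f_j=0$ on $J_j$, and $f_j(Y\cap B)\subset f_j(Y\cap\partial B)$ for every closed square $B$ centered in $Y$ which does not meet two disjoint sides.
\item[(c)] Let $w_1,\dots,w_n\in W^{1,2}(D)$. Suppose that the trace of $w_j$ vanishes on $I_j$ and is at least $\min_{J_l}f_j$ on each side $I_l$ disjoint from $I_j$. Then
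\[
E(U\circ h)\le\int_Y\omega+\int_D\max_j|\nabla w_j|^2 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $K_h(x)$ for the pointwise dilatation of $h$ and $K(h)$ for its essential supremum. Let $h$ minimize
\[
E(U\circ h)+\eps\log K(h)
\]
among quasiconformal homeomorphisms with $h(a_j)=b_j$. A minimizer exists by compactness of normalized $K$-quasiconformal maps and lower semicontinuity of both terms. Put $W=U\circ h$, and work in the half-plane coordinate on $D$.

\emph{Step 1: first variation.} For a covector $\beta=(\beta_1,\beta_2)$ put $\theta(\beta)=(\beta_1-i\beta_2)^2$. For $\nu,\theta\in\C$ put $\langle\nu,\theta\rangle=-2\re(\nu\theta)$, and let $\sigma_G(\nu)=\max_{\theta\in G}\langle\nu,\theta\rangle$ be the support function of a compact convex set $G\subset\C$.

Let $G(x)$ be the convex hull of those $\theta(dW^i_x)$ for which $|dW^i_x|=g_W(x)$. If $K_h(x)\le2$, let $S(x)$ be the closed unit disc. Otherwise let $S(x)$ be the segment $[0,\vartheta(x)]$, where $\vartheta=\overline{\mu_h}/|\mu_h|$ and $\mu_h$ is the Beltrami coefficient of $h$. Note that $\vartheta=\theta(\beta)$ for the unit covector $\beta$ in the direction of maximal stretch of $h$.

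Let $\nu\in L^\infty$ and let $w_t$ be as in (P1). A change of variables gives
\[
E(W\circ w_t^{-1})=\int_D\max_i\frac{(1+t^2|\nu|^2)|dW^i|^2+t\langle\nu,\theta(dW^i)\rangle}{1-t^2|\nu|^2}.
\]
As $t\searrow0$, this equals $E(W)+t\int\sigma_G(\nu)+o(t)$. The logarithm of the dilatation of $h\circ w_t^{-1}$ at $w_t(x)$ is the hyperbolic distance between $\mu_h(x)$ and $t\nu(x)$. It is at most $\log K_h(x)+t\sigma_{S(x)}(\nu(x))+O(t^2)$, uniformly in $x$.

Suppose that $\int\langle\nu,\phi\rangle=0$ for all $\phi\in\mathcal Q$. By (P1), the conditions at the points $a_j$ can be restored by precomposing $h\circ w_t^{-1}$ with a $(1+o(t))$-quasiconformal map. Minimality therefore gives
\[
P(\nu):=\int_D\sigma_G(\nu)+\eps\esssup\sigma_S(\nu)\ge0
\]
for all such $\nu$. The functional $P$ is sublinear and $\mathcal Q$ is finite-dimensional. By the Hahn--Banach theorem there is $\phi\in\mathcal Q$ with $\int\langle\nu,\phi\rangle\le P(\nu)$ for \emph{all} $\nu\in L^\infty$.

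Define
\[
r(x)=\sup\big\{\langle\nu,\phi(x)\rangle-\sigma_{G(x)}(\nu):\ \nu\in\C,\ \sigma_{S(x)}(\nu)\le1\big\}\ge0 .
\]
It suffices to take the supremum over rational $\nu$. Testing at each point with the best admissible one among the first $k$ rational numbers, and letting $k\to\infty$, we get $\int r\le\eps$. Where $r$ is finite, homogeneity gives $\langle\cdot,\phi\rangle\le\sigma_G+r\sigma_S$. That is, $\phi(x)\in G(x)+r(x)S(x)$ almost everywhere.

\emph{Step 2: splitting the energy density.} At almost every $x$ we can thus write
\[
\phi=\sum_i\lambda_i\theta(dW^i)+\theta(\beta).
\]
Here the $\lambda_i$ are convex weights supported on the indices with $|dW^i|=g_W$, we have $|\beta|^2\le r$, and $\beta$ points in the direction of maximal stretch of $h$ if $K_h>2$. In both cases
\begin{equation}\label{eq:beta}
|\beta\,(Dh)^{-1}|^2\le 2r/J_h .
\end{equation}
Let $\alpha=\re(\sqrt\phi\,dz)$, which is defined up to sign and satisfies $\theta(\alpha)=\phi$. The number $\theta(\beta)$ encodes the trace-free part of the matrix $\beta^t\beta$. Consequently
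\[
\sum_i\lambda_i(dW^i)^tdW^i+\beta^t\beta=\alpha^t\alpha+\kappa I,\qquad 2\kappa=g_W^2+|\beta|^2-|\phi| .
\]
By the triangle inequality $\kappa\ge0$, so $2\kappa\ge(g_W^2-|\phi|)_+$. Since $\tr(M^tM)\ge2|\det M|$, we obtain
\begin{equation}\label{eq:split}
|\alpha M|^2+(g_W^2-|\phi|)_+|\det M|\le\max_i|dW^iM|^2+|\beta M|^2
\end{equation}
for all matrices $M$.

\emph{Step 3: the functions.} Let $\tilde f_j(x)$ be the infimum of $\int_c|\alpha|$ over piecewise smooth curves $c$ in $\cD$ from $I_j$ to $x$. This function is continuous on $\cD$, because the poles of $\phi$ are simple. It is locally Lipschitz in $D$, and almost everywhere $d\tilde f_j=s\alpha$ with $|s|\le1$. Put
\[
f_j=\tilde f_j\circ h^{-1},\qquad \omega=\frac{(g_W^2-|\phi|)_+}{J_h}\circ h^{-1},\qquad \rho^2=\frac{2r}{J_h}\circ h^{-1}.
\]
Then $f_j\in W^{1,2}(Y)$ and $\int\rho^2\le2\eps$. Replacing $M$ by $(Dh)^{-1}M$ in \eqref{eq:split} and using \eqref{eq:beta} gives (a). Moreover,
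\begin{equation}\label{eq:Ephi}
E(W)\le\int_Y\omega+\int_D|\phi| .
\end{equation}
If $\phi=0$, then (b) and (c) are now clear, so let $\phi\neq0$.

The function $\tilde f_j$ is constant on vertical trajectories. By (P2) for $-\phi$, those which join disjoint sides have dense union. Their images under $h$ cannot stay in a square $B$ as in (b). This and continuity prove (b).

Finally, consider a horizontal strip joining $I_j$ to $I_l$, viewed as a rectangle of length $L$. By (P2) we have $\min_{J_l}f_j\ge L$. So $w_j$ increases by at least $L$ along almost every horizontal line of the rectangle. By the Cauchy--Schwarz inequality, the integral of $|\nabla w_j|^2$ over the strip is at least the area of the rectangle, which is the integral of $|\phi|$ over the strip. Summing over the strips and using \eqref{eq:Ephi} proves (c).
\end{proof}

\section{Monotone maps and calibrations}\label{sec:calibration}

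In this section $E_0(Z)<\infty$ and $u_0$ is the map from Lemma~\ref{lem:reference}. A Sobolev map may run along curves in $Z$ which $u_0$ sees only on a null set. We therefore need approximations of $u_0$ that contain prescribed shortest curves. For a piecewise affine map $U$ on $Y$, let $d_U(y,y')$ be the infimum of the lengths of $U\circ c$ over polygonal paths $c$ from $y$ to $y'$.

\begin{lem}\label{lem:shortcut}
Let $m\in\mathbb N$ and $\eps>0$, and let $(y_\alpha,y'_\alpha)$, $1\le\alpha\le N$, be pairs of points in $Y$. There is a piecewise affine map $U\colon Y\to\ell^\infty_m$ with
\[
\sup\|U-F_m\circ u_0\|<\eps,\qquad E(U-F_m\circ u_0)<\eps^2,
\]
and $d_U(y_\alpha,y'_\alpha)\le\bar d(u_0(y_\alpha),u_0(y'_\alpha))+\eps$ for all $\alpha$.
\end{lem}

\begin{proof}
We may assume that $y_\alpha\ne y'_\alpha$ and that the distances are finite. Let $c_\alpha\colon[0,\ell_\alpha]\to Z$ be a unit speed shortest curve from $u_0(y_\alpha)$ to $u_0(y'_\alpha)$, and let $C_\alpha$ be its preimage under $u_0$. The function $t=c_\alpha^{-1}\circ u_0$ on the compact set $C_\alpha$ is continuous and has connected fibers. Divide $Y$ into squares of small side $r$, and cut each square along a diagonal.

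\emph{Step 1: discrete paths.} Consider sequences of vertices $q_0,\dots,q_k$, with consecutive ones adjacent or equal, together with points $p_l\in C_\alpha$ in the open star of $q_l$. We require that $p_0=y_\alpha$ and that $t(p_l)$ be non-decreasing. Call the last point $p_k$ of such a sequence reachable.

If $p$ is reachable, if $p'\in C_\alpha$ lies in a common open star with $p$, and if $t(p')\ge t(p)$, then $p'$ is reachable. As the fibers of $t$ are connected, the reachable set is a union of fibers. By compactness, the set of reachable levels contains a right neighborhood of each of its elements and is closed under increasing limits. Hence $y'_\alpha$ is reachable.

Delete loops and pass to a subpath. We obtain a simple edge path $\pi_\alpha$ whose vertices are at distance more than $4r$ from $y_\alpha$ and $y'_\alpha$, and whose ends are within $6r$ of these two points. Each vertex $q$ of $\pi_\alpha$ carries a point $\zeta_\alpha(q)=u_0(p)$ with $p\in C_\alpha\cap B(q,2r)$, and these points move monotonically along $c_\alpha$.

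\emph{Step 2: the map.} For a vertex $q$, let $e_q$ be the $L^2$ norm of $g_{u_0}$ on $B(q,4r)$. Let $\bar U(q)$ be the mean of $F_m\circ u_0$ over $B(q,4r)\setminus B(q,2r)$. The piecewise affine interpolation $\bar U$ converges to $F_m\circ u_0$ uniformly and in $W^{1,2}$ as $r\to0$.

Let $q\in\pi_\alpha$ and $\zeta_\alpha(q)=c_\alpha(t_0)$. For $2r<s<4r$ let $\lambda(s)$ be the length of $u_0$ on the circle $\partial B(q,s)$. The mean of $\lambda$ is at most $Ce_q$. The circle meets the preimages of both $c_\alpha([0,t_0])$ and $c_\alpha([t_0,\ell_\alpha])$, since these are continua joining $p$ to $y_\alpha$ and to $y'_\alpha$. As $c_\alpha$ is a shortest curve, its part between two such intersection points has length at most $\lambda(s)$. So the image of the circle lies within $\bar d$-distance $2\lambda(s)$ of $\zeta_\alpha(q)$. It follows that
\begin{equation}\label{eq:spike}
\|F_m(\zeta_\alpha(q))-\bar U(q)\|\le Ce_q,\qquad \bar d(\zeta_\alpha(q),\zeta_\beta(q))\le Ce_q,
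\end{equation}
the latter if $q$ also lies on $\pi_\beta$. Note that $\eta:=C\max_qe_q\to0$ as $r\to0$.

If $q$ lies on one of the paths, put $U(q)=F_m(\zeta_\alpha(q))$ with the least possible $\alpha$. Otherwise put $U(q)=\bar U(q)$. Interpolate affinely. By \eqref{eq:spike} we have $\|U-\bar U\|\le\eta$, and $E(U-\bar U)$ is at most a constant times the integral of $g_{u_0}^2$ over the $6r$-neighborhood of $\bigcup C_\alpha$. This integral tends to $0$ by Lemma~\ref{lem:reference}.

\emph{Step 3: distances.} We claim that for all vertices $q,q'$ of $\pi_\alpha$,
\[
d_U(q,q')\le\bar d(\zeta_\alpha(q),\zeta_\alpha(q'))+k_\alpha\eta,
\]
where $k_\alpha$ depends only on $\alpha$. We argue by induction and walk along $\pi_\alpha$ from $q$ to $q'$. On reaching a vertex of some $\pi_\beta$ with $\beta<\alpha$, jump to the last vertex of the remaining walk which lies on $\pi_\beta$, and then take the next step if there is one. There are fewer than $\alpha$ jumps.

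By induction and \eqref{eq:spike}, a jump costs at most the $\bar d$-distance between the corresponding points $\zeta_\alpha$, plus $(k_\beta+2)\eta$. A step costs at most that distance, plus $2\eta$ if it is adjacent to a jump. The distances add up to $\bar d(\zeta_\alpha(q),\zeta_\alpha(q'))$, which proves the claim.

The ends of $\pi_\alpha$ are joined to $y_\alpha$ and $y'_\alpha$ through a bounded number of triangles, on which the oscillation of $U$ tends to $0$. Hence $U$ has the required properties for small $r$.
\end{proof}

\begin{prop}\label{prop:calibration}
Let $\gamma$ be a monotone parametrization of $\partial Z$. Let $a_1,\dots,a_n\in S^1$, $n\geq4$, be in positive cyclic order and have distinct images under $\gamma$. Then there exist a monotone surjection $u\in W^{1,2}(D,Z)$ with $u(a_j)=\gamma(a_j)$ and $u(I_j)=\gamma(I_j)$, continuous functions $f_1,\dots,f_n\colon Z\to\R$ which are $1$-Lipschitz for $\bar d$, and $0\le\omega\in L^1(Y)$, with the following properties. At almost every point of $Y$, for all $j$ and $M$,
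\begin{equation}\label{eq:cal1}
|d(f_j\circ u_0)M|^2+\omega\,|\det M|\le\sup_i|d(\psi_i\circ u_0)M|^2 .
\end{equation}
Moreover, whenever $w_j\in W^{1,2}(D)$ has trace $f_j\circ\gamma$ for each $j$,
\begin{equation}\label{eq:cal2}
E(u)\le\int_Y\omega+\int_D\max_j|\nabla w_j|^2 .
\end{equation}
\end{prop}

\begin{proof}
Choose $b_j\in\partial Y$ with $u_0(b_j)=\gamma(a_j)$. Then $u_0(J_j)=\gamma(I_j)$. Put $\delta(y,y')=\bar d(u_0(y),u_0(y'))$. Choose pairs $(y_\alpha,y'_\alpha)$, $\alpha\in\mathbb N$, such that the triples $(y_\alpha,y'_\alpha,\delta(y_\alpha,y'_\alpha))$ are dense in the set of all such triples with finite last entry. Let $U_k$ be given by Lemma~\ref{lem:shortcut} for $m=k$, $\eps=1/k$ and the first $k$ pairs. The energies $E(U_k)$ are bounded.

Apply Proposition~\ref{prop:extremal} to $U_k$ with some $\eps\le1$. By (a) with $M=I$, the resulting functions have Dirichlet integrals bounded independently of $k$ and $\eps$. The boundary of a small axis-parallel square meets $Y$ in a connected set. So by (b) and the Courant--Lebesgue lemma, these functions are uniformly bounded and equicontinuous on $Y$.

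Fix $k$, and let $f$ be a uniform limit of such functions as $\eps\to0$. By (a) with $M$ of rank one, $|df(e)|\le\|dU_k(e)\|$ almost everywhere for all vectors $e$. Hence $|f(y)-f(y')|\le\|U_k(y)-U_k(y')\|$ on each triangle on which $U_k$ is affine, and so $f$ is $1$-Lipschitz for $d_{U_k}$. We can therefore choose $\eps=\eps_k\le1/k$ so small that the resulting data $h_k,f_j^k,\omega_k,\rho_k$ satisfy
\begin{equation}\label{eq:lip}
|f_j^k(y_\alpha)-f_j^k(y'_\alpha)|\le\delta(y_\alpha,y'_\alpha)+2/k\qquad(\alpha\le k).
\end{equation}

Let $\rho'_k=g_{U_k-F_k\circ u_0}$. The right side of (a) is at most
\[
\Big(\sup_i|d(\psi_i\circ u_0)M|+\rho'_k\|M\|\Big)^2+\rho_k^2\|M\|^2 ,
\]
and this converges in $L^1$ to the right side of \eqref{eq:cal1}. In particular the $\omega_k$ are equi-integrable. After passing to a subsequence, $\omega_k\to\omega$ weakly in $L^1$, and $f_j^k$ converges uniformly and weakly in $W^{1,2}$.

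By \eqref{eq:lip} and the choice of the pairs, the limit of $f_j^k$ is $1$-Lipschitz for $\delta$. In particular it is constant on the fibers of $u_0$. So it equals $f_j\circ u_0$, where $f_j$ is continuous and $1$-Lipschitz for $\bar d$. Integrating (a) over measurable sets and using weak lower semicontinuity gives \eqref{eq:cal1} for rational $M$, and hence for all $M$.

Let $\chi_j$ be a smooth function on $\cD$ which equals $0$ on $I_j$ and $1$ on all sides disjoint from $I_j$. Applying (c) to large multiples of the $\chi_j$ shows that $E(U_k\circ h_k)$ is bounded. By Lemma~\ref{lem:compact}(ii), a subsequence of $u_0\circ h_k$ converges uniformly to a monotone surjection $u$ with $E(u)\le\liminf E(U_k\circ h_k)$. It has the stated boundary behavior. Finally, let $w_j$ have trace $f_j\circ\gamma$, and put $\eta_k=\max_j\sup|f_j^k-f_j\circ u_0|$. The functions $w_j+\eta_k\chi_j$ are admissible in (c), and \eqref{eq:cal2} follows as $k\to\infty$.
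\end{proof}

\begin{cor}\label{cor:limit}
Suppose that, for every choice of the points $a_j$, the map $u$ in Proposition~\ref{prop:calibration} satisfies $E(u)\le A$. Then $\gamma$ has a monotone extension of energy at most $A$.
\end{cor}

\begin{proof}
Choose a sequence in $S^1$ whose images under $\gamma$ are distinct and dense in $\partial Z$. Let $u_n$ be the map obtained from its first $n$ terms. On $S^1$ we have $d(u_n,\gamma)\le\max_j\diam\gamma(I_j)\to0$. Now apply Lemma~\ref{lem:compact}(ii) with $W_n=F_n\circ u_n$.
\end{proof}

\section{Monotone extensions of least energy}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. Let $Z$ be any metric disc, and let $v\in W^{1,2}(D,Z)$ be a Borel map whose trace is a monotone parametrization $\gamma$ of $\partial Z$. We first show that the results of Section~\ref{sec:calibration} apply. Replacing a grid by a finite graph of shortest curves is a device from \cite{PS}, and filling the faces to produce a polyhedral surface follows \cite{NR21,NR22}.

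\begin{lem}\label{lem:finite}
We have $E_0(Z)<\infty$.
\end{lem}

\begin{proof}
Fix a small $\eps>0$. We identify the domain with a square by a biLipschitz map, and $Z$ with $\cD$ as before. Lengths in $Z$ always refer to $d$.

\emph{Step 1: a grid.} Divide the square into $N$ equal horizontal and $N$ equal vertical strips. In each strip choose a line, uniformly and independently at random. Almost surely $v$ agrees almost everywhere on the union of these lines with a continuous map that takes the values of $\gamma$ at their ends. By the Cauchy--Schwarz inequality, the expected sum of the squared $v$-lengths of the grid segments is at most $CE(v)$. The same estimate for $g_v1_{\{g_v>T\}}$, with $T$ large, shows that the largest of these lengths tends to $0$ in probability as $N\to\infty$.

We can thus choose a grid in which all segments have arbitrarily short images and $\sum_R\ell_R^2\le CE(v)$. Here $R$ runs over the rectangles enclosed by the lines, and $\ell_R$ is the length of $v|_{\partial R}$.

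Replace the images of the segments, one after another, by shortest curves with the same endpoints. We can arrange that their union is a finite graph $H$ whose edges are shortest curves. Indeed, follow a new curve until it first meets an old closed edge, and replace its part up to its last point on that edge by a subarc of the edge. Continue from there with the remaining old edges. This does not increase the length, and it stops after finitely many steps.

Each $R$ now gives a small loop in $H$ of length at most $\ell_R$. The boundary of the union of the rectangles gives a loop uniformly close to $\gamma$. Let $V_R$ be the set of faces of $H$, that is, components of $\R^2\setminus H$, about which the loop of $R$ has odd winding number. For a fine grid, the union of $V_R$ has diameter less than $\eps$ in both metrics. By additivity of winding numbers, every face that meets $B(0,1-\eps)$ belongs to some $V_R$.

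\emph{Step 2: removing overlaps.} For a set $V$ of faces, let $\Per(V)$ be the total length of the edges which separate a face in $V$ from a face not in $V$. Then $\Per(V_R)\le\ell_R$. Checking edge by edge, one sees that
\[
\Per(V\setminus V')+\Per(V'\setminus V)\le\Per(V)+\Per(V').
\]
So if two of our sets overlap, we can remove the overlap from one of them without increasing its perimeter. After finitely many such operations the $V_R$ are disjoint, and their union is unchanged.

For each $R$, consider the components of the interior of the closure of $\bigcup V_R$. The outer boundary of each component is a Jordan curve in $H$, and for fixed $R$ these curves have total length at most $\Per(V_R)$. Any two of the closed Jordan domains they bound are nested or have disjoint interiors. The maximal ones $P_1,\dots,P_s$ are uniformly small and cover $B(0,1-\eps)$. Their boundary lengths $L_i$ satisfy $\sum L_i^2\le CE(v)$.

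\emph{Step 3: a polyhedral surface.} Identify $P_i$ with the cone over $\partial P_i$. Give the triangle over an edge $e$ the Euclidean metric with base the length of $e$ and with both legs $L_i$. This makes $\bigcup P_i$ polyhedral, with area at most $CE(v)$. Given $k$, let $W$ equal $F_k$ on each $\partial P_i$, send the apex to a point of $F_k(\partial P_i)$, and extend affinely along rays. Then $W$ is $C$-Lipschitz on each triangle, and $\|W-F_k\|\le\max_i\diam P_i$.

By the uniformization theorem and Carath\'eodory's theorem, there is a homeomorphism $\varphi\colon\cD\to\overline{B}(0,1-2\eps)$ which is conformal on $D$ for the polyhedral structure. We normalize it so that $\varphi/(1-2\eps)$ fixes three given points of $S^1$. Then $E(W\circ\varphi)\le CE(v)$. Let $\eps\to0$ and $k\to\infty$, and apply Lemma~\ref{lem:compact}(ii) to the maps $\varphi/(1-2\eps)$ and $W\circ\varphi$.
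\end{proof}

Let $u_0$ be as in Lemma~\ref{lem:reference}, and let $Y_+$ be the set of points at which the covectors $d(\psi_i\circ u_0)$ span the plane. The next lemma says that $v$ covers the two-dimensional part of $u_0$. Its proof begins with the degree theory of Brezis and Nirenberg \cite{BN}.

\begin{lem}\label{lem:lift}
There are countably many disjoint compact sets $A_l\subset D$ and biLipschitz maps $T_l\colon A_l\to Y_+$ such that $v=u_0\circ T_l$ on $A_l$ and the sets $T_l(A_l)$ cover almost all of $Y_+$.
\end{lem}

\begin{proof}
\emph{Step 1: degree.} Let $\Lambda\colon Z\to S^2$ be Lipschitz, constant near $\partial Z$, and of degree $\pm1$. We claim that
\begin{equation}\label{eq:degree}
\int_D|J(\Lambda\circ v)|\ge4\pi .
\end{equation}
Extend $v$ by $\gamma(x/|x|)$ outside $D$. The mean oscillation of $v$ on discs of radius $\delta$ tends to $0$ uniformly as $\delta\to0$. This follows from the Poincar\'e inequality and, near $S^1$, from integrating $g_v$ along radii.

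Identify $Z$ with the convex set $\cD$, and let a subscript $\delta$ denote the average over discs of radius $\delta$. Then $v_\delta$ is a continuous map into $Z$, and $\Lambda\circ v_\delta-(\Lambda\circ v)_\delta\to0$ uniformly. On $\partial B(0,2)$ the map $v_\delta$ is close to $\gamma(x/2)$, so $\Lambda\circ v_\delta$ has degree $\pm1$ on $B(0,2)$. The same then holds for the radial projection of $(\Lambda\circ v)_\delta$ to $S^2$. These projections converge to $\Lambda\circ v$ in $W^{1,2}$, and \eqref{eq:degree} follows.

\emph{Step 2: good discs.} For almost every $y\in Y_+$ there is a pair $\Psi=(\psi_i,\psi_{i'})$ such that the blow-ups of $\Psi\circ u_0$ at $y$ converge in $W^{1,2}$ to an invertible linear map $L$. Suppose that $|Le|\ge\kappa|e|$ for all $e$. Then there are arbitrarily small closed discs $B=\overline B(y,r)$ such that $\Psi\circ u_0|_{\partial B}$ avoids the closed disc $\Delta$ of radius $\kappa r/2$ about $\Psi(u_0(y))$ and winds once around it. We call such discs good. Since the fibers of $u_0$ are connected, the fiber through $y$ is $\{y\}$. We discard the null set of all other $y$ from $Y_+$.

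For a good disc $B$ let $O_B=Z\setminus u_0(Y\setminus\operatorname{int}B)$. This open set misses $\partial Z$ and lies in $u_0(B)$. Disjoint discs give disjoint sets $O_B$. By monotonicity, $u_0(B)\setminus O_B\subset u_0(\partial B)$, and in particular $\partial O_B\subset u_0(\partial B)$.

Let $\Xi\colon\R^2\to S^2$ be a smooth map of degree one which equals the north pole outside $\Delta$ and has $|J\Xi|\le C(\kappa r)^{-2}$. Let $\Lambda$ be $\Xi\circ\Psi$ on $O_B$ and the north pole elsewhere. Then $\Lambda$ is Lipschitz and constant near $\partial Z$. The map $\Lambda\circ u_0$ equals $\Xi\circ\Psi\circ u_0$ on $B$ and is constant outside $B$, so $\Lambda$ has degree $\pm1$. By \eqref{eq:degree},
\begin{equation}\label{eq:good}
\int_{v^{-1}(O_B)}|J(\Psi\circ v)|\ge c\kappa^2|B|
\end{equation}
with an absolute constant $c>0$.

\emph{Step 3: the maps $T_l$.} Every subset of $Y_+$ of positive measure contains a compact set $A$ of positive measure on which $\Psi$ and $\kappa$ can be taken fixed and $\Psi\circ u_0$ is biLipschitz. By Vitali's theorem, almost all of $A$ is covered by disjoint good discs centered in $A$ of radius less than $\delta$. Sum \eqref{eq:good} over these discs and let $\delta\to0$. The images under $u_0$ of the closed $\delta$-neighborhoods of $A$ decrease to $u_0(A)$, so
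\[
\int_{v^{-1}(u_0(A))}|J(\Psi\circ v)|\ge c\kappa^2|A|>0 .
\]
Hence $v^{-1}(u_0(A))$ contains a compact set $A'$ of positive measure on which $\Psi\circ v$ is biLipschitz. The map $T=(\Psi\circ u_0|_A)^{-1}\circ\Psi\circ v$ is biLipschitz from $A'$ into $A$, and $u_0\circ T=v$.

By exhaustion, countably many such maps have disjoint images covering almost all of $Y_+$. Their domains are disjoint because $u_0$ is injective on $Y_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v$ be any Sobolev map with trace $\gamma$. By Lemma~\ref{lem:finite} we may apply Proposition~\ref{prop:calibration}; let $u$, $f_j$ and $\omega$ be the resulting data. Almost everywhere outside $Y_+$, the covectors $d(\psi_i\circ u_0)$ annihilate a common unit vector $e$. Taking $M$ with columns $te$ and $e^\perp$ in \eqref{eq:cal1} and letting $t\to\infty$ shows that $\omega=0$ there.

Let $f$ be one of the functions $f_j$ or $\psi_i$. On $A_l$ we have $f\circ v=f\circ u_0\circ T_l$. The chain rule for approximate derivatives gives $d(f\circ v)=d(f\circ u_0)\,DT_l$ almost everywhere on $A_l$. Thus \eqref{eq:cal1} with $M=DT_l$ yields
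\[
\max_j|\nabla(f_j\circ v)|^2+(\omega\circ T_l)\,|\det DT_l|\le g_v^2\qquad\text{almost everywhere on }A_l .
\]
On the rest of $D$ we have $\max_j|\nabla(f_j\circ v)|\le g_v$. Integrating, and using \eqref{eq:cal2} with $w_j=f_j\circ v$, we get
\[
E(u)\le\int_Y\omega+\int_D\max_j|\nabla(f_j\circ v)|^2\le E(v).
\]
By Corollary~\ref{cor:limit}, $\gamma$ has a monotone extension of energy at most $E(v)$. We apply this to a minimizing sequence of maps $v$ and conclude with Lemma~\ref{lem:compact}(ii).
\end{proof}

\section{Monotone extensions under the Douglas condition}\label{sec:douglas}

We now prove Theorem~\ref{thm:douglas}. Clearly (i) implies (ii). Write $S^1=\R/2\pi\mathbb Z$ and
\[
\Delta(t)=\Big(\int_{S^1}\bar d(\gamma(\theta),\gamma(\theta+t))^p\,d\theta\Big)^{1/p}.
\]
Then $\Dg_p(\gamma)$ is comparable to $\int_0^\pi\Delta(t)^pt^{-p}\,dt$. Let $v\in W^{1,p}(D,Z)$ have trace $\gamma$, and put $G(\theta,s)=g_v((1-s/2\pi)e^{i\theta})$ for $0<s<\pi$. Following two radial segments and a circular arc, we find that for almost all $(\theta,t)$,
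\[
\bar d(\gamma(\theta),\gamma(\theta+t))\le\int_0^tG(\theta,s)\,ds+\int_\theta^{\theta+t}G(\theta',t)\,d\theta'+\int_0^tG(\theta+t,s)\,ds .
\]
Hardy's inequality for the outer terms and Jensen's inequality for the middle term give $\Dg_p(\gamma)\le C_p\int g_v^p$. So (ii) implies (iii), in every metric disc. It remains to show that (iii) implies (i).

\subsection{The case $p=2$}
Let $u$, $f_j$ and $\omega$ be as in Proposition~\ref{prop:calibration}. Taking $M=I$ in \eqref{eq:cal1} gives $\int\omega\le E(u_0)=E_0(Z)$.

Both $E$ and $\Dg_2$ are M\"obius invariant, so we may work in the upper half-plane. Put $\delta(x,x')=\bar d(\gamma(x),\gamma(x'))$ and use the averaging extension
\[
w_j(x,t)=\frac1{2t}\int_{x-t}^{x+t}f_j(\gamma(s))\,ds .
\]
It is continuous up to the boundary, where it equals $f_j\circ\gamma$. Since $f_j$ is $1$-Lipschitz for $\bar d$,
\[
|\partial_xw_j|^2\le\frac{\delta(x-t,x+t)^2}{4t^2},\qquad
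|\partial_tw_j|^2\le\frac1{4t^3}\int_{x-t}^{x+t}\big(\delta(x-t,s)^2+\delta(x+t,s)^2\big)\,ds .
\]
The right sides do not depend on $j$. By Fubini's theorem their integrals are $\frac14\Dg_2(\gamma)$ and $\frac12\Dg_2(\gamma)$. Now \eqref{eq:cal2} and Corollary~\ref{cor:limit} give a monotone extension satisfying \eqref{eq:bound}.

This also proves Corollary~\ref{cor:criterion}, since a continuous extension of $\gamma$ is surjective.

\subsection{The case $1<p<2$}
We first record that shortest curves stay local.

\begin{lem}\label{lem:local}
Let $E_0(Z)<\infty$. If $c_k$ are shortest curves in $Z$ and the $d$-distance between the endpoints of $c_k$ tends to $0$, then $\diam c_k\to0$.
\end{lem}

\begin{proof}
Passing to a subsequence, we may assume that the endpoints are $u_0(y_k)$ and $u_0(y'_k)$, where $y_k\to y$, $y'_k\to y'$ and $u_0(y)=u_0(y')=z$. Let $\eta>0$. By the Courant--Lebesgue lemma there are circles $S$ and $S'$ about $y$ and $y'$ whose images have length less than $\eta$ and which bound discs mapped into $B(z,\eta)$. If $y=y'$, take $S=S'$. Otherwise take them so small that both meet the continuum $u_0^{-1}(z)$. In either case $u_0(S\cup S')$ has $\bar d$-diameter less than $2\eta$.

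For large $k$, the part of $c_k$ before it first meets $u_0(S)$ has a connected preimage which lies inside $S$. So this part lies in $B(z,\eta)$. The same holds for the part after $c_k$ last meets $u_0(S')$. What remains has length less than $2\eta$, and hence $c_k\subset B(z,3\eta)$.
\end{proof}

Assume $\Dg_p(\gamma)<\infty$. Consider a system of dyadic arcs $I\subset S^1$ of generations $n\ge2$, where $|I|=2\pi2^{-n}$. Let $\ell_I$ be the $\bar d$-distance between the images under $\gamma$ of the endpoints of $I$. The function $\Delta$ is subadditive, so
\[
t^{1-p}\Delta(t)^p\le C\int_{t/3}^{2t/3}\Delta(s)^ps^{-p}\,ds .
\]
The left side is the average of $\sum_{|I|=t}|I|^{2-p}\ell_I^p$ over all rotations of the system. We can therefore fix a rotation with
\begin{equation}\label{eq:dyadic}
\sum_I|I|^{2-p}\ell_I^p<\infty .
\end{equation}

Let $\hat Q_I=\{re^{i\theta}:\theta\in I,\ 0\le1-r\le|I|/\pi\}$, and let $\tau_I$ be its inner circular side. Let $Q_I$ be the part of $\hat Q_I$ where $1-r\ge|I|/2\pi$. The boxes $Q_I$ and the disc $\overline B(0,1/2)$ tile $D$, and after scaling they are uniformly biLipschitz to $\cD$. We treat the central disc as one more box, with four children instead of two.

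\emph{Step 1: crosscuts.} Fix a large $N$. For each endpoint $x$ of an arc of generation at most $N$ choose $b_x\in\partial Y$ with $u_0(b_x)=\gamma(x)$, using the same point for equal values. Apply Lemma~\ref{lem:shortcut} with $m=N$ and $\eps=1/N$ to the pairs $(b_x,b_{x'})$, where $I=[x,x']$ runs over these arcs. Append a tiny multiple of the identity of $Y$ to the resulting map. This gives an injective piecewise affine map $V\colon Y\to\ell^\infty_{N+2}$, with $E(V)$ bounded independently of $N$.

Move the $b_x$ slightly so that they become distinct and cyclically ordered like the points $x$. We can do so in such a way that $d_V(b_x,b_{x'})<\ell_I+2/N$ and that $u_0$ maps the arc $[b_x,b_{x'}]$ into the $1/N$-neighborhood of $\gamma(I)$.

We claim that there are polygonal crosscuts $\sigma_I$ of $Y$ from $b_x$ to $b_{x'}$, disjoint except for endpoints, of $V$-length less than $\ell_I+3/N$. Start with crosscuts in general position whose lengths exceed the $d_V$-distances by less than $1/N$ in total. Their endpoints do not interlace. So two crosscuts that cross have a second common point, possibly an endpoint. Exchange their parts between the two points, separate them slightly at the crossing, and delete loops. This lowers the number of crossings and increases the total length arbitrarily little. Repeating the operation proves the claim.

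\emph{Step 2: filling.} For $I$ of generation less than $N$, let $T_I\subset Y$ be the closed Jordan domain bounded by $\sigma_I$ and the crosscuts of the children of $I$. Let $L_I$ be the sum of $\ell_I$ and the corresponding numbers for the children. Define $h_N$ on each $\tau_I$ as the parametrization of $\sigma_I$ with constant $V$-speed, and on the radial sides of $\hat Q_I$ as the constants $b_x$ and $b_{x'}$. Then $h_N|_{\partial Q_I}$ is a monotone parametrization of $\partial T_I$.

The Riemann map shows that $E_0(V(T_I))\le E(V|_{T_I})$. Applying \eqref{eq:bound} to the metric disc $V(T_I)$, we extend $h_N$ to a monotone surjection $Q_I\to T_I$ with
\[
E(V\circ h_N|_{Q_I})\le C\big(E(V|_{T_I})+(L_I+1/N)^2\big).
\]
For $I$ of generation $N$, extend $h_N$ to any monotone surjection from $\hat Q_I$ onto the region cut off by $\sigma_I$ which is injective on $I$.

The resulting surjection $h_N\colon\cD\to Y$ is monotone. Indeed, the fiber over an interior point of $\sigma_I$ is a union of two continua sharing a point of $\tau_I$. The fiber over $b_x$ is a union of continua, each of which meets the radial segment at $x$ on which $h_N=b_x$. Every other fiber is a fiber of a single piece.

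\emph{Step 3: the limit.} By Lemma~\ref{lem:compact}(i), a subsequence of $u_N=u_0\circ h_N$ converges locally uniformly in $D$ to some $u\in W^{1,2}_{\rm loc}(D,Z)$. Since the $T_I$ have disjoint interiors, Fatou's lemma provides numbers $A_I$ with
\[
\int_{Q_I}g_u^2\le C(A_I+L_I^2),\qquad\sum_IA_I<\infty .
\]
By H\"older's inequality and \eqref{eq:dyadic},
\[
\int_Dg_u^p\le C\Big(\sum_I|I|^2\Big)^{1-p/2}\Big(\sum_IA_I\Big)^{p/2}+C\sum_I|I|^{2-p}L_I^p<\infty .
\]

For $I=[x,x']$, the curve $u|_{\tau_I}$ joins $\gamma(x)$ to $\gamma(x')$ and has length at most $\ell_I$. So it traces a shortest curve, and by Lemma~\ref{lem:local} its diameter tends to $0$ as $|I|\to0$. The set $u_N(\partial\hat Q_I)$ lies in the union of $u_N(\tau_I)$ and the $1/N$-neighborhood of $\gamma(I)$. By the convex hull property, $\limsup_N\diam u_N(\hat Q_I)\to0$ as $|I|\to0$.

Hence $u_N$ converges uniformly on $\cD$, and the limit is a monotone extension of $\gamma$ in $W^{1,p}(D,Z)$. This completes the proof of Theorem~\ref{thm:douglas}.

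\subsection{Examples}\label{sec:examples}
We end with three examples on the sharpness of our results.

\begin{example}
Theorem~\ref{thm:douglas} fails for $p>2$. Choose disjoint discs in $B(0,1/2)$, indexed by $k\ge2$, which have summable radii and converge to the origin. Replace the $k$-th disc by a cone of height $1/\log k$, and give the resulting surface its length metric. This is a metric disc $Z$ of finite area, and the identity $\gamma$ of $S^1$ has $\Dg_p(\gamma)<\infty$. An extension in $W^{1,p}$ would be H\"older continuous and surjective, so $Z$ would have finite box dimension. But the first $k-1$ cone tips are $1/\log k$-separated.
\end{example}

\begin{example}
The factor $4/\pi$ in \eqref{eq:bound} is optimal, whatever constant multiplies $\Dg_2(\gamma)$. Let $Z$ be the boundary of the unit cube in $\ell^\infty_3$, with an open axis-parallel square of side $\eps$ removed from one face. Then $\hm^2(Z)=\frac\pi4(6-\eps^2)$, and the constant speed parametrization of $\partial Z$ has $\Dg_2(\gamma)=O(\eps^2)$. Every continuous Sobolev extension $u$ covers each face with degree $\pm1$. The Jacobian of $u$ in the two coordinates of a face is at most $g_u^2$ in absolute value. Hence $E(u)\ge6-\eps^2$.
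\end{example}

\begin{example}\label{ex:nonmonotone}
Not every minimizer in Theorem~\ref{thm:main} is monotone. Let $Z\subset\ell^\infty_2$ be the image of $\cD$ under $(x,y)\mapsto(x,y/2)$, and let $\gamma$ be the restriction of this map to $S^1$. The first coordinate alone forces energy at least $\pi$. So every map $(x,w(x,y))$ into $Z$ with trace $\gamma$ and $|\nabla w|\le1$ is a minimizer. Adding to $y/2$ a small, rapidly oscillating function supported near the origin gives such a map with $\partial_yw<0$ on an open set. This map is not monotone.
\end{example}

\end{document}
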